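\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\cg}{\mathring{\mathfrak{g}}}
\newcommand{\al}{\alpha}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Minuscule prefundamental representations]
{Minuscule prefundamental representations by reduction to rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

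\keywords{quantum affine algebra, prefundamental representation, unipotent quantum coordinate ring}
\subjclass[2020]{17B37, 17B10}

\begin{abstract}
We give a short proof of the theorem of Jang, Kwon and Park which realizes the minuscule prefundamental representations $L^\pm_{r,a}$ of types $A_n^{(1)}$ and $D_n^{(1)}$ on a unipotent quantum coordinate ring.
The proof treats all simply-laced types and both signs at once.
The necessary identities among root vectors are reduced to rank two by a braid group automorphism, and irreducibility is checked directly.
Neither canonical bases nor the character of $L^\pm_{r,a}$ is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\bo)$ be the Borel subalgebra of the quantum loop algebra $U_q(\g)$ of an untwisted affine Lie algebra $\g$, and let $I$ index the simple roots of the underlying simple Lie algebra $\cg$.
Hernandez and Jimbo \cite{HJ} attached to $r\in I$ and $a\in\mathbb{C}(q)^\times$ two irreducible $U_q(\bo)$-modules $L^\pm_{r,a}$, the prefundamental representations.
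Their highest $\ell$-weights are $(1-az)^{\pm1}$ at the node $r$ and $1$ at the other nodes.
Together with the one-dimensional modules, they produce all simple objects of the category $\mathcal{O}$ of \cite{HJ} as subquotients of tensor products.

Suppose that $\g$ is of type $A_n^{(1)}$ or $D_n^{(1)}$ and that the fundamental weight $\varpi_r$ is minuscule.
Jang, Kwon and Park \cite{JKP23} found two actions $\rho^\pm_{r,a}$ of $U_q(\bo)$ on the unipotent quantum coordinate ring $U_q^-(\varpi_r)$ of the translation by $-\varpi_r$.
In both, $e_i$ $(i\in I)$ is a $q$-derivation, and $e_0$ is a multiplication by the dual root vector of the maximal root, on the right for $\rho^+_{r,a}$ and on the left for $\rho^-_{r,a}$.
Their main theorem states that
\begin{equation}\label{eq:main}
\big(U_q^-(\varpi_r),\,\rho^\pm_{r,a}\big)\cong L^\pm_{r,\,\pm ac_r}
\end{equation}
for an explicit scalar $c_r$.

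The proof in \cite{JKP23} has three main inputs.
The $q$-derivations of the root vectors are obtained from crystals and the dual canonical basis.
The affine root vector $\E_{\delta-\al_r}$ is expanded, type by type, by induction on the rank.
Irreducibility is deduced from the character formula for $L^\pm_{r,a}$.
The sequel \cite{JKP25} treats all cominuscule nodes by a more unified method, which uses braid group symmetries of the $q$-boson algebra, quantum shuffle computations, crystals and again the character formula.
Twisted types are studied along the same lines in \cite{Ja}.
In type $A$, Qunell \cite{Qu} considers an essentially dual module, a quotient of $U_q^+(\mathfrak{sl}_{n+1})$, and proves its simplicity without the character formula.
A different model of $L^\pm_{r,a}$, valid for every $r$, is given by Negu\c{t} \cite{Ne} in terms of shuffle algebras.

The purpose of this paper is to prove \eqref{eq:main}, including the existence of the actions and the value of $c_r$, without any of these three inputs.
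The first two are replaced by one observation: an element of the stabilizer of $\varpi_r$ moves a given root and a given simple root simultaneously to simple roots (Lemma \ref{lem:pair}).
The corresponding braid group automorphism turns the identities that we need into identities between two Chevalley generators.
The third is replaced by the Leibniz rule: $q$-commutators of $e_0$ with the $e_i$'s give the multiplications by all generators of $U_q^-(\varpi_r)$, and irreducibility follows.
The character formula for minuscule $r$ is then a consequence.
The argument applies equally to $E_6^{(1)}$ and $E_7^{(1)}$.
We do not treat the non-simply-laced cases of \cite{JKP25,Ja}, or the formulas in Lusztig data which \cite[Section 5]{JKP23} derives from \eqref{eq:main}.

Several ideas come from earlier work.
The operators, and the plan of finding the $\ell$-weight from the two vectors $\E_{\delta-\al_r}1$ and $\E_{\delta-\al_r}f_r$, are those of \cite{JKP23}.
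The $q$-commutator relations between the root vectors reflect the known action of the Levi subalgebra on a cominuscule quantum Schubert cell \cite{Zw,KT}.
The irreducibility argument adapts Kashiwara's proof that $U_q^-(\g)$ is simple over the $q$-boson algebra \cite[Section 3.4]{Kas}.
The last step is a computation in the $q$-oscillator representation of rank one \cite{BLZ}.

The paper is organized as follows.
Section \ref{sec:prelim} lists the standard facts on $U_q(\g)$ that we use.
In Section \ref{sec:ring}, we carry out the reduction to rank two and construct $\rho^\pm_{r,a}$ (Theorem \ref{thm:action}).
In Section \ref{sec:real}, we prove irreducibility, compute the highest $\ell$-weight and obtain \eqref{eq:main} (Theorem \ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\cg$ be a simple Lie algebra of type $ADE$ with index set $I=\{1,\dots,n\}$, and let $\g$ be its untwisted affinization with Cartan matrix $(a_{ij})_{0\le i,j\le n}$.
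The simple roots satisfy $(\al_i,\al_j)=a_{ij}$.
We write $\theta$ for the maximal root of $\cg$, $2\rho$ for the sum of its positive roots, and $\cox=\hgt\theta+1$ for its Coxeter number.
The null root $\delta=\al_0+\theta$ is orthogonal to all roots.

Let $W$ be the Weyl group of $\g$, with length function $\ell$, and let $\Delta^\pm$ be the sets of positive and negative roots.
For $w$ in the extended affine Weyl group, put $\Delta^+(w)=\Delta^+\cap w\Delta^-$.
If $w=s_{i_1}\cdots s_{i_\ell}\in W$ is reduced, then $\Delta^+(w)$ consists of the roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$, $1\le k\le\ell$.
The translation by a weight $\lambda$ of $\cg$ acts on roots by $t_\lambda(\al)=\al-(\lambda,\al)\delta$.
In particular,
\begin{equation}\label{eq:2rho}
\Delta^+(t_{2\rho})=\{\,m\delta-\al \mid \al \text{ a positive root of } \cg,\ 1\le m\le(2\rho,\al)\,\}.
\end{equation}

The base field is $\bk=\mathbb{C}(q)$.
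We put $[2]=q+q^{-1}$ and $[x,y]_c=xy-c\,yx$.

\subsection{Quantum loop algebra}
Let $U_q(\g)$ be the quantum loop algebra, with Chevalley generators $e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$ and with the central element $C^{1/2}$ set equal to $1$.
Our conventions are those of \cite{JKP23}.
The subalgebra $U_q(\bo)$ is generated by the $e_i$ and $k_i^{\pm1}$.
Its defining relations are the quantum Serre relations for the $e_i$, together with
\begin{equation}\label{eq:krel}
k_ik_j=k_jk_i,\qquad k_ie_jk_i^{-1}=q^{a_{ij}}e_j,\qquad \textstyle\prod_{i=0}^n k_i^{a_i}=1,
\end{equation}
where $\delta=\sum_i a_i\al_i$ (see \cite[Section 2]{HJ}).

Let $T_i=T''_{i,1}$ be Lusztig's automorphisms \cite[Chapters 37--40]{Lu}.
They satisfy the braid relations, so $T_w$ is defined for $w\in W$, and $T_{vw}=T_vT_w$ when $\ell(vw)=\ell(v)+\ell(w)$.
We need two formulas:
\begin{gather}
T_i^{-1}(e_j)=[e_j,e_i]_{q^{-1}},\quad T_i^{-1}(f_j)=[f_i,f_j]_q\qquad\text{if } a_{ij}=-1,\label{eq:Tinv}\\
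T_w(e_i)=e_j,\quad T_w(f_i)=f_j\qquad\text{if } w(\al_i)=\al_j.\label{eq:Tw}
\end{gather}
For \eqref{eq:Tw}, see \cite[Proposition 8.20]{Jan}, whose proof also applies in affine type (cf.~\cite[Section 5.1]{BK}).

Fix the reduced expression $t_{2\rho}=s_{i_1}\cdots s_{i_N}$ used in \cite{BCP}, and put
\begin{equation*}
\E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})\in U_q(\bo)\qquad(\beta_k\in\Delta^+(t_{2\rho})).
\end{equation*}
Choose $o:I\to\{\pm1\}$ with $o(i)=-o(j)$ whenever $a_{ij}<0$.
Beck's isomorphism (\cite{B}, \cite[Lemma 1.5]{BCP}) identifies the Drinfeld generators $x^+_{i,0}$, $\psi^+_{i,0}$ and $x^-_{i,1}$ with $e_i$, $k_i$ and $-o(i)k_i\E_{\delta-\al_i}$, respectively.
Among the Drinfeld relations are
\begin{equation}\label{eq:Drinfeld}
\begin{gathered}
\psi^+_{i,k}=(q-q^{-1})[e_i,x^-_{i,k}],\qquad [h_{i,1},x^-_{i,k}]=-[2]\,x^-_{i,k+1},\\
\psi^+_{i,1}=(q-q^{-1})k_ih_{i,1}
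\end{gathered}
\end{equation}
for $i\in I$ and $k\ge1$.
It follows that all these elements lie in $U_q(\bo)$, and that
\begin{equation}\label{eq:h}
h_{i,1}=o(i)\,[\E_{\delta-\al_i},e_i]_{q^{-2}}.
\end{equation}

\subsection{Category $\mathcal{O}$}
A $U_q(\bo)$-module belongs to $\mathcal{O}$ if it is a direct sum of finite-dimensional weight spaces for the $k_i$ $(i\in I)$, and each of its weights lies below one of finitely many weights.
A non-zero vector $v$ is a highest $\ell$-weight vector of $\ell$-weight $(\Psi_i(z))_{i\in I}$ if
\begin{equation*}
e_iv=0,\qquad \sum_{k\ge0}z^k\psi^+_{i,k}v=\Psi_i(z)v\qquad(i\in I).
\end{equation*}
An irreducible module containing such a vector is determined up to isomorphism by the $\ell$-weight \cite[Section 3]{HJ}.

\begin{df}
{\em
For $r\in I$ and $a\in\bk^\times$, the {\em prefundamental representation} $L^\pm_{r,a}$ is the irreducible module with $\Psi_r(z)=(1-az)^{\pm1}$ and $\Psi_i(z)=1$ for $i\neq r$.
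}
\end{df}

\section{Unipotent quantum coordinate ring}\label{sec:ring}

\subsection{The algebra $U_q^-(\varpi_r)$}
The subalgebra $U_q^-(\g)$ generated by the $f_i$ is graded by $\wt f_i=-\al_i$.
Its $q$-derivations $e_i'$ are given by $e_i'(f_j)=\delta_{ij}$ and
\begin{equation}\label{eq:Leibniz}
e_i'(xy)=e_i'(x)\,y+q^{(\wt x,\,\al_i)}x\,e_i'(y).
\end{equation}
We use the following facts from \cite[Section 3.4]{Kas}.
\begin{itemize}
\item[(K1)] The $e_i'$ satisfy the quantum Serre relations, and their common kernel is $\bk$.
\item[(K2)] For $u\in U_q^-(\g)$, we have $(q-q^{-1})[e_i,u]\in-k_i^{-1}e_i'(u)+k_iU_q^-(\g)$. By the triangular decomposition, $[e_i,u]=0$ therefore implies $e_i'(u)=0$.
\item[(K3)] There is a symmetric bilinear form on $U_q^-(\g)$ such that $(1,1)=1$ and $(f_ix,y)=(x,e_i'y)$.
\end{itemize}

From now on, $\varpi_r$ is minuscule, which means that $\al_r$ has coefficient $1$ in $\theta$.
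Put $J=I\setminus\{r\}$ and $W_J=\langle\, s_j\mid j\in J\,\rangle$.
Let $\Phi$ be the set of roots of $\cg$ in which $\al_r$ has coefficient $1$.
It is stable under $W_J$, and $(\beta,\al_j)\in\{0,\pm1\}$ for $\beta\in\Phi$ and $j\in J$.
Moreover, for $\beta\in\Phi$,
\begin{equation}\label{eq:connected}
\begin{aligned}
\beta\neq\al_r\ &\Longrightarrow\ (\beta,\al_j)=1\ \text{ for some } j\in J,\\
\beta\neq\theta\ &\Longrightarrow\ (\beta,\al_j)=-1\ \text{ for some } j\in J.
\end{aligned}
\end{equation}
The first line holds because $(\beta,\beta-\al_r)\ge1$.
For the second, $\beta$ is not dominant, so $(\beta,\al_j)=-1$ for some $j\in I$, and $j\ne r$ because $\beta+\al_j$ is a root.
Thus $\Phi=W_J\al_r=W_J\theta$.

Write $t_{-\varpi_r}=w_r\tau$, where $w_r\in W$ and $\tau$ is a diagram automorphism.
The formula for $t_{\varpi_r}$ shows that $\Delta^+(w_r)=\Phi$.
For a reduced expression $w_r=s_{i_1}\cdots s_{i_\ell}$, put
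\begin{equation*}
F(\beta_k)=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})\in U_q^-(\g)\qquad(\beta_k\in\Phi).
\end{equation*}
The {\em unipotent quantum coordinate ring} $U_q^-(\varpi_r)=U_q^-(w_r)$ is the subalgebra generated by these root vectors.
The ordered monomials in them form a basis of it (see \cite[Section 40.2]{Lu} and \cite[Section 4]{Ki}).
In particular,
\begin{equation}\label{eq:lowweights}
U_q^-(\varpi_r)_0=\bk,\qquad U_q^-(\varpi_r)_{-\al_r}=\bk f_r,\qquad U_q^-(\varpi_r)_{-\al_j}=0\quad(j\in J).
\end{equation}
The dual root vectors are $\x_\beta=F^{\rm up}(\beta)=F(\beta)/(F(\beta),F(\beta))$.
The vector $\x_\theta$ is denoted by $\x_0$ in \cite{JKP23}.

\subsection{Reduction to rank two}
We handle $F(\beta)$ and $\E_{\delta-\beta}$ together.
The roots $\beta\in\Phi$ form the $W_J$-orbit of $\al_r$, and the roots $\delta-\beta$ form the $W_J$-orbit of $\al_0$.

\begin{lem}\label{lem:transport}
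Let $\beta\in\Phi$ and $v\in W_J$.
If $v\beta=\al_r$, then $T_vF(\beta)=f_r$.
If $v(\delta-\beta)=\al_0$, then $T_v\E_{\delta-\beta}=e_0$.
\end{lem}
\pf
By definition, $F(\beta)=T_w(f_k)$ for some $w$ and $k$ with $w\al_k=\beta$ and $\Delta^+(w)\subset\Phi$.
Since $\Delta^+(w)$ contains no $\al_j$ with $j\in J$, the element $w$ is the shortest one in $W_Jw$.
Hence $\ell(vw)=\ell(v)+\ell(w)$, and $T_vF(\beta)=T_{vw}(f_k)=f_r$ by \eqref{eq:Tw}.
The same argument applies to $\E_{\delta-\beta}$, because the set \eqref{eq:2rho} contains no $\al_j$ with $j\in J$ either.
\qed

\begin{lem}\label{lem:pair}
Let $s\in\{0,r\}$, $\gamma\in W_J\al_s$ and $j\in J$, with $(\gamma,\al_j)\in\{0,-1\}$.
Then there exist $v\in W_J$ and $i\in J$ such that $v\gamma=\al_s$ and $v\al_j=\al_i$.
\end{lem}
\pf
Take $v\in W_J$ with $v\gamma=\al_s$.
We may assume that $v\al_j$ is positive.
Indeed, this is automatic if $(\al_s,v\al_j)=(\gamma,\al_j)$ is negative, and otherwise we may replace $v$ by $vs_j$.
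Among all such $v$, choose one for which $\al=v\al_j=\sum_{i\in J}m_i\al_i$ has the least height.

Suppose that $\al$ is not simple.
Then $(\al,\al_i)\le1$ for all $i\in J$.
If $a_{is}=0$, then $(\al,\al_i)\le0$, since otherwise $s_iv$ would give a smaller height.
Therefore
\begin{equation*}
2=(\al,\al)=\sum_{i\in J}m_i(\al,\al_i)\le\sum_{i\in J,\ a_{is}\ne0}m_i\le-(\al,\al_s)\le1,
\end{equation*}
which is a contradiction.
\qed

\begin{prop}\label{prop:ranktwo}
Let $\beta\in\Phi$ and $j\in J$.
\begin{enumerate}
\item If $(\beta,\al_j)\le0$, then $e_j'F(\beta)=0$.
\item If $(\beta,\al_j)=-1$, then $F(\beta+\al_j)=[f_j,F(\beta)]_q$ and $[F(\beta+\al_j),F(\beta)]_{q^{-1}}=0$.
\item If $(\beta,\al_j)=1$, then $\E_{\delta-\beta+\al_j}=[\E_{\delta-\beta},e_j]_{q^{-1}}$.
\end{enumerate}
\end{prop}
\pf
For (1) and (2), take $v$ and $i$ from Lemma \ref{lem:pair} with $s=r$ and $\gamma=\beta$.
By \eqref{eq:Tw} and Lemma \ref{lem:transport},
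\begin{equation*}
T_v(e_j)=e_i,\qquad T_v(f_j)=f_i,\qquad T_vF(\beta)=f_r.
\end{equation*}
As $[e_i,f_r]=0$, we get $[e_j,F(\beta)]=0$, and (1) follows from (K2).

In (2), we have $a_{ir}=-1$ and $s_iv(\beta+\al_j)=\al_r$.
Also $T_{s_iv}=T_iT_v$, because $v^{-1}\al_i$ is positive.
So Lemma \ref{lem:transport} and \eqref{eq:Tinv} give
\begin{equation*}
T_vF(\beta+\al_j)=T_i^{-1}(f_r)=[f_i,f_r]_q .
\end{equation*}
Applying $T_v^{-1}$ yields the first identity.
The second is the image under $T_v^{-1}$ of the Serre relation $[[f_i,f_r]_q,f_r]_{q^{-1}}=0$.

For (3), take $s=0$ and $\gamma=\delta-\beta$.
In the same way, $T_v$ sends $e_j$, $\E_{\delta-\beta}$ and $\E_{\delta-\beta+\al_j}$ to $e_i$, $e_0$ and $T_i^{-1}(e_0)=[e_0,e_i]_{q^{-1}}$, respectively.
\qed

\begin{cor}\label{cor:derivation}
We have $\x_{\al_r}=f_r$ and, for $\beta\in\Phi$ and $j\in J$,
\begin{equation*}
e_r'\x_\beta=\delta_{\beta,\al_r},\qquad
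e_j'\x_\beta=
\begin{cases}
\x_{\beta-\al_j}&\text{if }(\beta,\al_j)=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
In particular, $U_q^-(\varpi_r)$ is stable under $e_i'$ for all $i\in I$.
\end{cor}
\pf
Lemma \ref{lem:transport} with $v=1$ gives $F(\al_r)=f_r$, and $(f_r,f_r)=1$.
Suppose that $(\beta,\al_j)=1$, and put $\gamma=\beta-\al_j$.
By Proposition \ref{prop:ranktwo}, we have $F(\beta)=f_jF(\gamma)-qF(\gamma)f_j$ and $e_j'F(\gamma)=0$.
So \eqref{eq:Leibniz} gives
\begin{equation*}
e_j'F(\beta)=(1-q^2)F(\gamma),\qquad
e_r'F(\beta)=q^{-a_{rj}}f_j\,e_r'(F(\gamma))-q\,e_r'(F(\gamma))\,f_j .
\end{equation*}
The last expression vanishes if $\gamma=\al_r$, since then $a_{rj}=-1$.
By \eqref{eq:connected} and induction on the height, $e_r'F(\beta)=0$ for all $\beta\ne\al_r$.
Together with Proposition \ref{prop:ranktwo}(1) and \eqref{eq:Leibniz}, this proves the stability of $U_q^-(\varpi_r)$.

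It remains to compare the normalizations.
For a word $f_{i_1}\cdots f_{i_m}$ of weight $-\gamma$, the element $e'_{i_m}\cdots e'_{i_1}F(\beta)$ lies in $U_q^-(\varpi_r)_{-\al_j}=0$.
Hence $(F(\gamma)f_j,F(\beta))=0$ by (K3), and
\begin{equation*}
(F(\beta),F(\beta))=(F(\gamma),e_j'F(\beta))=(1-q^2)(F(\gamma),F(\gamma)).
\end{equation*}
Thus $e_j'\x_\beta=\x_\gamma$.
\qed

\subsection{$U_q(\bo)$-action on $U_q^-(\varpi_r)$}
Fix $a\in\bk^\times$ and a sign $\pm$, and put $p=q^{\pm1}$.
For homogeneous $x,u\in U_q^-(\g)$, define
\begin{equation*}
M_x(u)=
\begin{cases}
q^{(\wt x,\,\wt u)}\,ux&\text{for the sign }+,\\
xu&\text{for the sign }-.
\end{cases}
\end{equation*}
For either sign, the Leibniz rule \eqref{eq:Leibniz} becomes
\begin{equation}\label{eq:key}
e_i'M_x-p^{(\beta,\al_i)}M_xe_i'=M_{e_i'x}\qquad(\wt x=-\beta).
\end{equation}
The operators of \cite{JKP23} are
\begin{equation}\label{eq:action}
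\mathsf{e}_i=e_i'\quad(i\in I),\qquad \mathsf{e}_0=aM_{\x_\theta},\qquad \mathsf{k}_i(u)=q^{(\al_i,\,\wt u)}u\quad(0\le i\le n).
\end{equation}

\begin{thm}\label{thm:action}
The assignment $e_i\mapsto\mathsf{e}_i$, $k_i\mapsto\mathsf{k}_i$ defines a representation $\rho^\pm_{r,a}$ of $U_q(\bo)$ on $U_q^-(\g)$.
The subspace $U_q^-(\varpi_r)$ is a submodule, and it belongs to $\mathcal{O}$.
\end{thm}
\pf
The relations \eqref{eq:krel} hold because $\mathsf{e}_0$ has weight $-\theta=\al_0-\delta$ and $\delta$ is orthogonal to all roots.
By (K1), only the Serre relations between $D=e_i'$ $(i\in I)$ and $X=M_{\x_\theta}$ remain.

Put $m=(\theta,\al_i)=-a_{0i}$ and $y=e_i'\x_\theta$.
By \eqref{eq:key}, the operator $Y=[D,X]_{p^m}$ equals $M_y$.
By the $q$-binomial theorem, the two Serre relations read
\begin{equation*}
[D,\cdots[D,Y]_{p^{m-2}}\cdots]_{p^{-m}}=0,\qquad
[\cdots[Y,X]_{p^{m-2}}\cdots,X]_{p^{-m}}=0,
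\end{equation*}
with $m$ brackets each.
They are clear if $y=0$.
They are also clear if $\theta=\al_r$, since then $m=2$, $Y$ is the identity, and the inner bracket is an ordinary commutator.

By Corollary \ref{cor:derivation}, the only other case is $i\in J$, $m=1$ and $y=\x_{\theta-\al_i}$.
Here $[D,Y]_{p^{-1}}=M_{e_i'y}=0$ by \eqref{eq:key}.
Moreover, $\x_\theta y=q^{-1}y\x_\theta$ by Proposition \ref{prop:ranktwo}(2).
For the sign $-$, this says that $XY=q^{-1}YX$.
For the sign $+$, we have $XY=qM_{y\x_\theta}$ and $YX=qM_{\x_\theta y}$, so $XY=qYX$.
In both cases $[Y,X]_{p^{-1}}=0$, as required.

The subalgebra $U_q^-(\varpi_r)$ contains $\x_\theta$, so it is a submodule by Corollary \ref{cor:derivation}.
Its weights lie in $-\sum_{i\in I}\mathbb{Z}_{\ge0}\al_i$ and have finite multiplicities, so it belongs to $\mathcal{O}$.
\qed

\section{Realization of prefundamental representations}\label{sec:real}

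We keep $a$ and the sign $\pm$ fixed, and regard $U_q^-(\varpi_r)$ as a $U_q(\bo)$-module through $\rho^\pm_{r,a}$.

\subsection{Irreducibility}

\begin{prop}\label{prop:irreducible}
The $U_q(\bo)$-module $U_q^-(\varpi_r)$ is irreducible.
\end{prop}
\pf
Let $V$ be a non-zero submodule.
Applying suitable $e_i'$ $(i\in I)$ repeatedly to a non-zero vector of $V$, we reach a non-zero vector killed by all of them.
It is also killed by $e_0'$ for weight reasons, so $1\in V$ by (K1).

The space $V$ is stable under $M_{\x_\theta}$.
If $\beta\in\Phi$, $j\in J$ and $(\beta,\al_j)=-1$, then $M_{\x_\beta}=[e_j',M_{\x_{\beta+\al_j}}]_p$ by \eqref{eq:key} and Corollary \ref{cor:derivation}.
By \eqref{eq:connected} and descending induction on the height, $V$ is stable under every $M_{\x_\beta}$.
Hence $V$ contains all monomials in the generators $\x_\beta$.
\qed

\subsection{Highest $\ell$-weight}
Put
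\begin{equation}\label{eq:c}
c_r=o(r)(q-q^{-1})(-q)^{-\cox}.
\end{equation}
Since $\cox=n+1$ for $A_n$ and $\cox=2n-2$ for $D_n$, this is the constant of \cite{JKP23}.

\begin{lem}\label{lem:E}
For $\beta\in\Phi$ and $u\in\bk[f_r]$, we have $\E_{\delta-\beta}\,u=a(-q)^{\hgt\beta-\hgt\theta}M_{\x_\beta}u$.
\end{lem}
\pf
We use descending induction on the height.
For $\beta=\theta$, Lemma \ref{lem:transport} with $v=1$ gives $\E_{\delta-\theta}=e_0$.
Otherwise, choose $j\in J$ with $(\beta,\al_j)=-1$, and put $\gamma=\beta+\al_j$.
Since $e_j'u=0$, Proposition \ref{prop:ranktwo}(3) gives $\E_{\delta-\beta}u=-q^{-1}e_j'\E_{\delta-\gamma}u$.
Moreover, $e_j'M_{\x_\gamma}u=M_{\x_\beta}u$ by \eqref{eq:key} and Corollary \ref{cor:derivation}.
This completes the induction.
\qed

\begin{prop}\label{prop:lweight}
The vector $1$ is a highest $\ell$-weight vector, with
\begin{equation*}
\Psi_r(z)=(1\mp ac_rz)^{\pm1},\qquad \Psi_j(z)=1\quad(j\in J).
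\end{equation*}
\end{prop}
\pf
We have $e_i1=0$ and $k_i1=1$ for $i\in I$.
So \eqref{eq:Drinfeld} gives
\begin{equation}\label{eq:psi}
\psi^+_{i,k}1=(q-q^{-1})\,e_ix^-_{i,k}1\qquad(k\ge1).
\end{equation}
The vector $x^-_{i,k}1$ has weight $-\al_i$.
By \eqref{eq:lowweights}, it is zero for $i\in J$, which proves the claim for these $i$, and it is a multiple of $f_r$ for $i=r$.

The subspace $\bk[f_r]$ is stable under $e_r'$ and $M=M_{f_r}$, and $e_r'M=1+p^2Me_r'$ by \eqref{eq:key}.
On this subspace, $\E_{\delta-\al_r}=a(-q)^{2-\cox}M$ by Lemma \ref{lem:E}.
Put $d=a\,o(r)(-q)^{-\cox}$, so that $ac_r=(q-q^{-1})d$.
Then \eqref{eq:h} gives
\begin{equation*}
h_{r,1}=d\,\big(q^2Me_r'-e_r'M\big)=d\,\big((q^2-p^2)Me_r'-1\big)\qquad\text{on }\bk[f_r].
\end{equation*}
Thus $h_{r,1}$ acts by $-d$ on $1$ and by $-d+(q^2-p^2)d$ on $f_r$.
By \eqref{eq:Drinfeld}, we get $\psi^+_{r,1}1=-ac_r$ and
\begin{equation*}
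x^-_{r,k+1}1=\lambda\,x^-_{r,k}1\quad(k\ge1),\qquad
\lambda=-\frac{(q^2-p^2)d}{[2]}=
\begin{cases}
0&\text{if }p=q,\\
-ac_r&\text{if }p=q^{-1}.
\end{cases}
\end{equation*}
Now \eqref{eq:psi} shows that $\psi^+_{r,k}1=-ac_r\lambda^{k-1}$ for $k\ge1$, where $\lambda^0=1$.
Therefore
\begin{equation*}
\Psi_r(z)=1-\frac{ac_rz}{1-\lambda z},
\end{equation*}
which is $1-ac_rz$ for the sign $+$ and $(1+ac_rz)^{-1}$ for the sign $-$.
\qed

\subsection{Realization of $L^\pm_{r,a}$}

\begin{thm}\label{thm:main}
Let $\g$ be of untwisted simply-laced type, let $\varpi_r$ be minuscule, and let $a\in\bk^\times$.
With $c_r$ as in \eqref{eq:c}, there are isomorphisms of $U_q(\bo)$-modules
\begin{equation*}
\big(U_q^-(\varpi_r),\,\rho^+_{r,a}\big)\cong L^+_{r,\,ac_r},\qquad
\big(U_q^-(\varpi_r),\,\rho^-_{r,a}\big)\cong L^-_{r,\,-ac_r}.
\end{equation*}
\end{thm}
\pf
The modules exist by Theorem \ref{thm:action}, are irreducible by Proposition \ref{prop:irreducible}, and have the required highest $\ell$-weights by Proposition \ref{prop:lweight}.
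\qed
\vskip 2mm

Counting the ordered monomials in the $F(\beta)$, we recover the character formula which was an input in \cite{JKP23}.

\begin{cor}
For a minuscule $\varpi_r$ and $a\in\bk^\times$, we have ${\rm ch}\,L^\pm_{r,a}=\prod_{\beta\in\Phi}(1-e^{-\beta})^{-1}$.
\end{cor}

\begin{rem}
{\em
The proof shows why right and left multiplication lead to different modules, a question raised in \cite[Section 4]{JKP23}.
The two actions differ in the value of $p$ in \eqref{eq:key}.
For $p=q$, the $q$-commutators in Proposition \ref{prop:ranktwo}(3) and in \eqref{eq:h} are proportional to those in \eqref{eq:key}.
Hence Lemma \ref{lem:E} holds for all $u\in U_q^-(\varpi_r)$, the element $h_{r,1}$ acts as a scalar, and $\Psi_r(z)$ has degree one.
For $p=q^{-1}$, the term $(q^2-p^2)Me_r'$ survives and produces the pole of $\Psi_r(z)$.
}
\end{rem}

\end{document}
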